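\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\symS}{\mathbb{S}}
\newcommand{\stan}{\mathscr{S}}
\newcommand{\charP}{\mathscr{P}}
\newcommand{\charQ}{\mathscr{Q}}
\newcommand{\charR}{\mathscr{R}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}

\title[Boundary strata and the characteristic polynomial]
{Boundary strata and the characteristic polynomial of $\overline{\mathcal{M}}_{0,n}$}
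\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Kiem and Lee found asymptotic formulas for the values and the
coefficients of the characteristic polynomial of the symmetric group
representation $H^{2k}(\overline{\mathcal{M}}_{0,n})$, and deduced asymptotic
log-concavity. We give a short proof of these results. The boundary strata
span the cohomology, and those with at least three marked points on every
component are linearly independent. In a fixed codimension almost all strata
are of this kind, so both formulas reduce to Cayley's count of trees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{CKL3}, Choi, Kiem and Lee attached a polynomial to every
representation of the symmetric group $\symS_n$. Their main results describe
its growth for the cohomology of the moduli space $\Mbar_{0,n}$ of stable
pointed rational curves. In this paper, we obtain these results by counting
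boundary strata.

\subsection{Characteristic polynomial of $\Mbar_{0,n}$}
Write $\ell(\sigma)$ for the number of cycles of $\sigma\in\symS_n$, and
$c(n,\ell)$ for the number of $\sigma$ with $\ell(\sigma)=\ell$. The
\emph{characteristic polynomial} of an $\symS_n$-representation $V$ is
\begin{equation}\label{eq:def}
\stan_V(m)=\frac{1}{n!}\sum_{\sigma\in\symS_n}\Tr_V(\sigma)\,m^{\ell(\sigma)}.
\end{equation}
Let $\symS_n$ act on $\Mbar_{0,n}$ and $\Mbar_{0,n+1}$ through the first $n$
markings. As in \cite{CKL3}, we denote the characteristic polynomials of
$H^{2k}(\Mbar_{0,n})$ and $H^{2k}(\Mbar_{0,n+1})$ by
\[
\charP_{n,k}(m)=\sum_\ell\charP_{n,k}^\ell m^\ell
\quad\text{and}\quad
\charQ_{n,k}(m)=\sum_\ell\charQ_{n,k}^\ell m^\ell .
\]

\subsection{Asymptotic formulas and log-concavity}
Put
\[
c_k=\frac{(k+1)^{k-1}}{k!}\quad\text{and}\quad d_k=\frac{(k+1)^{k-2}}{k!}.
\]
The two theorems that we reprove are \cite[Theorems~1.3 and~1.5]{CKL3}.

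\begin{theorem}[Theorem~\ref{thm:value}]\label{thm:intro.value}
Let $m_0\ge1$ and $k\ge0$ be fixed integers, and let $M=(k+1)m_0$. As
$n\to\infty$,
\begin{align*}
\charP_{n,k}(m_0)&=\frac{d_k}{(M-1)!}\,n^{M-1}+O(n^{M-2}),\\
\charQ_{n,k}(m_0)&=\frac{c_k}{(M-1)!}\,n^{M-1}+O(n^{M-2}).
\end{align*}
\end{theorem}

\begin{theorem}[Theorem~\ref{thm:coeff}]\label{thm:intro.coeff}
Let $j,k\ge0$ be fixed integers. As $n\to\infty$,
\begin{align*}
\charP_{n,k}^{n-j}&=d_k\,\frac{(k+1)^{n-j}c(n,n-j)}{n!}
 +O\Big(\frac{k^nn^{2j+2}}{n!}\Big),\\
\charQ_{n,k}^{n-j}&=c_k\,\frac{(k+1)^{n-j}c(n,n-j)}{n!}
 +O\Big(\frac{k^nn^{2j+2}}{n!}\Big).
\end{align*}
\end{theorem}

These error terms are smaller than the terms $o(n^{M-1})$ and
$o((k+1)^nn^{2j}/n!)$ in the cited statements. Remark~\ref{rem:error} compares
them with the bounds for $\charQ_{n,k}$ in the body of \cite{CKL3}. We also
recover \cite[Corollaries~1.4, 1.6 and~1.7]{CKL3}.

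\begin{corollary}[Corollary~\ref{cor:lc}]\label{cor:intro}
At any fixed indices and for all large $n$, the values $\charP_{n,k}(m_0)$ are
log-concave in $k$, while the coefficients $\charP_{n,k}^{n-j}$ are ultra
log-concave in $k$ and log-concave in $j$. The same is true for $\charQ$.
\end{corollary}

\subsection{Earlier work and the method}
The proof in \cite{CKL3} starts from a permutation basis of
$H^*(\Mbar_{0,n+1})$ indexed by weighted rooted trees, which is constructed in
\cite{CKL} by following Kapranov's blowups. The coefficients of $\charQ_{n,k}$
are estimated by stratifying the stabilizers of these trees and passing to
quotient trees. The results are then transferred to $\charP_{n,k}$ by the
quasimap wall crossing formula of \cite{CKL}, a limit of convolutions, and an
identity expressing $d_k$ through $c_0,\dots,c_k$.

We use none of these steps, nor any recursion or generating series. Instead we
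place $H^{2k}$ between two permutation representations of nearly the same
size, both made of dual trees (Proposition~\ref{p:strata}). This treats
$\charP$ and $\charQ$ at once. The only geometric inputs are Keel's basic
results on the strata \cite{Keel} and the degree of a boundary divisor on a
one-dimensional stratum \cite{KM}.

Several ingredients are borrowed. The observation that the leading constants
come from trees with $k+1$ vertices, through Cayley's formula, is due to Choi,
Kiem and Lee, who proved the case $m_0=1$ in \cite{CKL2}. Reading
$\stan_V(m_0)$ as a number of colorings is P\'olya theory and is also used in
\cite{CKL3}. The independent classes in Proposition~\ref{p:strata} are part of
Yuzvinsky's monomial basis \cite{Yuz}, and pairing classes on $\Mbar_{0,n}$
with explicit dual cycles is a familiar technique \cite{Kau,Tav}. We prove
directly the small part that is needed. Our contribution is the remark that
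this part already determines the asymptotics.

The case $j=0$ of Theorem~\ref{thm:intro.coeff} concerns the Betti numbers in a
fixed degree. These were studied with generating functions by Kaufmann, Manin
and Zagier \cite[Appendix]{KMZ} and by Aluffi, Chen and Marcolli \cite{ACM};
closed formulas are given in \cite{AMN}. Their ultra log-concavity is now known
for every $n$, by the real-rootedness theorem of B\'erczi and Kiem \cite{BK}.

\medskip
Throughout, cohomology and representations have coefficients in $\Q$, and
$[n]=\{1,\dots,n\}$.

\section{Characteristic polynomials of representations}

In this section, we record two elementary lemmas. For a finite $\symS_n$-set
$X$, let $\Q X$ be the permutation representation with basis $X$, and let
$X^\sigma$ be the set of fixed points of $\sigma$. For an integer $m_0\ge1$,
let $\sK$ be the $\symS_n$-set of \emph{colorings} $[n]\to[m_0]$.

\begin{lemma}\label{l:compare}
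Let $X_0\subset X$ be finite $\symS_n$-sets. Suppose that there is an
equivariant linear surjection $\Q X\to V$ which is injective on $\Q X_0$. Then
\begin{enumerate}
\item $|(X_0\times\sK)/\symS_n|\le\stan_V(m_0)\le|(X\times\sK)/\symS_n|$;
\item $\bigl|\Tr_V(\sigma)-|X^\sigma|\bigr|\le|X\setminus X_0|$ for all
$\sigma\in\symS_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma$ fixes $m_0^{\ell(\sigma)}$ colorings, \eqref{eq:def} says that
$\stan_V(m_0)=\dim(V\otimes\Q\sK)^{\symS_n}$. So (1) follows by tensoring
$\Q X_0\hookrightarrow V$ and $\Q X\twoheadrightarrow V$ with $\Q\sK$ and
taking invariants. For (2), the difference $|X^\sigma|-\Tr_V(\sigma)$ is the
trace of $\sigma$ on the kernel of the surjection. It is therefore a sum of
$|X|-\dim V\le|X\setminus X_0|$ roots of unity.
\end{proof}

\begin{lemma}\label{l:cycles}
A permutation of $[n]$ with $n-j$ cycles moves at most $2j$ points. For fixed
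$j$, we have $c(n,n-j)\sim n^{2j}/(2^jj!)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
A cycle of length $l\ge2$ contributes $l-1\ge l/2$ to $j$. Hence at most $2j$
points move, with equality only for the $n!/((n-2j)!\,2^jj!)$ products of $j$
disjoint transpositions. Only $O(n^{2j-1})$ permutations move fewer than $2j$
points.
\end{proof}

\section{Boundary strata of $\Mbar_{0,n}$}\label{s:strata}

In this section, we show that Lemma~\ref{l:compare} applies to the cohomology
of $\Mbar_{0,N}$. We fix $N\ge3$ and $k\ge1$.

\subsection{Marked trees}
A \emph{marked tree} is a tree with a map from the set $[N]$ of markings to its
vertices, taken up to isomorphism. The \emph{flags} at a vertex $v$ are the
edges and the markings at $v$, and $\val(v)$ is their number. A marked tree is
\emph{stable} if $\val(v)\ge3$ for all $v$. We call it \emph{heavy} if every
vertex carries at least three markings. Let $X$ be the set of all marked trees
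with $k+1$ vertices, stable or not, and let $X_0\subset X$ be the set of heavy
ones.

For a stable marked tree $T$, the \emph{stratum} $\Mbar_T\subset\Mbar_{0,N}$ is
the closure of the locus of curves with dual tree $T$. It is isomorphic to
$\prod_v\Mbar_{0,\val(v)}$, where the marked points in the factor of $v$ are
the flags at $v$. The strata of codimension one are the divisors $D_S$, where
$S\subset[N]\setminus\{1\}$ is the set of markings on one of the two vertices.
A stratum of dimension one is called an \emph{F-curve}. It is isomorphic to
$\PP^1$, and the unique four-valent vertex of its tree divides $[N]$ into four
nonempty \emph{blocks}. Every partition into four blocks arises in this way.
We use the following standard facts.

\begin{enumerate}
\item[(A)] The classes of the strata of codimension $k$, that is, of those whose
trees have $k+1$ vertices, span $H^{2k}(\Mbar_{0,N})$. (The cycle class map is
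an isomorphism by \cite{Keel}. The strata generate the Chow groups by excision,
as their interiors are open subsets of affine spaces.)
\item[(B)] Let $S_1,\dots,S_k$ be the sets of markings which the $k$ edges of a
stable tree $T\in X$ separate from the marking $1$. Then $\Mbar_T$ is the
transversal intersection of $D_{S_1},\dots,D_{S_k}$ \cite{Keel}. In particular,
these sets are distinct and determine $T$.
\item[(C)] For an F-curve $F$, we have $D_S\cdot F=(-1)^b$ if $S$ is the union
of $b$ blocks of $F$, and $D_S\cdot F=0$ if $S$ is not a union of blocks
\cite[Lemma~4.3]{KM}.
\end{enumerate}

\subsection{Independence of heavy strata}

\begin{proposition}\label{p:strata}
Define a linear map $\Q X\to H^{2k}(\Mbar_{0,N})$ by sending each stable tree
$T$ to $[\Mbar_T]$ and each unstable tree to $0$. This map is
$\symS_N$-equivariant, surjective, and injective on $\Q X_0$.
\end{proposition}

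\begin{proof}
Equivariance is clear, and surjectivity is (A). For injectivity, we attach a
test cycle $Z_T$ to each $T\in X_0$.

Root $T$ at the vertex carrying the marking $1$, and call the other vertices
$v_1,\dots,v_k$. Let $e_i$ be the edge from $v_i$ towards the root, and let
$S_i$ be the set of markings that $e_i$ separates from the root. Put
$w(T)=\sum_i|S_i|$. Choose two markings $a_i,b_i$ at $v_i$. In the factor of
$\Mbar_T$ belonging to $v_i$, choose an F-curve $C_i$ whose blocks are
$\{e_i\}$, $\{a_i\}$, $\{b_i\}$ and the set of all other flags at $v_i$. The
last set is nonempty because $T$ is heavy. With a zero-dimensional stratum $p$
in the factor of the root, set
\[
Z_T=p\times C_1\times\dots\times C_k\ \subset\ \Mbar_T,
\qquad Z_T\cong(\PP^1)^k .
\]
Fixing all coordinates of $Z_T$ but the $i$-th at zero-dimensional strata, we
get an F-curve $F_i\subset\Mbar_{0,N}$ with blocks
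\[
[N]\setminus S_i,\qquad\{a_i\},\qquad\{b_i\},\qquad S_i\setminus\{a_i,b_i\}.
\]
The first block contains the marking $1$, so (C) gives
\begin{equation}\label{eq:DF}
D_{S_i}\cdot F_i=-1,\qquad D_S\cdot F_i=0\ \text{ unless }S\subseteq S_i .
\end{equation}

Let $x_i\in H^2(Z_T)$ be the pullback of the point class of $C_i$. Then
$x_i^2=0$ and $D_S|_{Z_T}=\sum_i(D_S\cdot F_i)\,x_i$. If $T'\in X_0$ has the
sets $S'_1,\dots,S'_k$, it follows from (B) that
\[
[\Mbar_{T'}]\cdot Z_T=\sum_{\pi\in\symS_k}\ \prod_{i=1}^k
\bigl(D_{S'_{\pi(i)}}\cdot F_i\bigr).
\]
By \eqref{eq:DF}, a nonzero term has $S'_{\pi(i)}\subseteq S_i$ for all $i$. If
$w(T')\ge w(T)$, these inclusions must all be equalities. Therefore
\[
[\Mbar_T]\cdot Z_T=(-1)^k,\qquad
[\Mbar_{T'}]\cdot Z_T=0\ \text{ if }T'\ne T\text{ and }w(T')\ge w(T).
\]
Given a nonzero element of $\Q X_0$, take a tree $T$ occurring in it with
$w(T)$ minimal. The image of the element has nonzero degree on $Z_T$, so it is
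nonzero.
\end{proof}

\section{Asymptotic behavior and log-concavity}\label{s:asymp}

In this section, we state the asymptotic formulas in a uniform way and derive
their consequences. Fix an integer $r\ge0$, and let $\symS_n$ permute the first
$n$ markings of $\Mbar_{0,n+r}$. Let
\[
\charR_{n,k}(m)=\sum_\ell\charR_{n,k}^\ell m^\ell
\]
be the characteristic polynomial of $H^{2k}(\Mbar_{0,n+r})$, and put
\[
\gamma_k=\frac{(k+1)^{k-1+r}}{(k+1)!}.
\]
Thus $(\charR,\gamma_k)$ is $(\charP,d_k)$ for $r=0$ and $(\charQ,c_k)$ for
$r=1$. From now on, implied constants depend only on $r$, $k$, $j$ and $m_0$.

\subsection{Asymptotic formulas}

\begin{theorem}\label{thm:value}
For fixed integers $m_0\ge1$ and $k\ge0$, with $M=(k+1)m_0$,
\[
\charR_{n,k}(m_0)=\frac{\gamma_k}{(M-1)!}\,n^{M-1}+O(n^{M-2}).
\]
\end{theorem}

\begin{theorem}\label{thm:coeff}
For fixed integers $j,k\ge0$,
\[
\charR_{n,k}^{n-j}=\gamma_k\,\frac{(k+1)^{n-j}c(n,n-j)}{n!}
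+O\Big(\frac{k^nn^{2j+2}}{n!}\Big).
\]
\end{theorem}

The proofs are in \S\ref{s:proofs}.

\begin{remark}[Error terms]\label{rem:error}
For $\charQ_{n,k}(m_0)$, the bound $O(n^{M-2})$ agrees with
\cite[Theorem~6.1]{CKL3}. For $\charQ_{n,k}^{n-j}$, the error in
\cite[Theorem~6.6]{CKL3} is written as $O(k^nn^{2j}/n!)$. That bound is too
small, and our extra factor $n^2$ is necessary. Indeed, for $k=1$ and $j=0$,
Keel's formula for the second Betti number \cite{Keel} gives
\[
n!\,\charQ_{n,1}^n-c_12^n=\dim H^2(\Mbar_{0,n+1})-2^n=-\binom{n+1}{2}-1 .
\]
This correction does not affect \cite[Theorem~1.5]{CKL3} or its corollaries.
\end{remark}

\subsection{Asymptotic log-concavity}

\begin{corollary}\label{cor:lc}
For fixed indices, the following hold for all large $n$.
\begin{enumerate}
\item If $m_0,k\ge1$, then
$\charR_{n,k}(m_0)^2\ge\charR_{n,k-1}(m_0)\,\charR_{n,k+1}(m_0)$. The
inequality is strict whenever $(r,k,m_0)\ne(0,1,1)$.
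\item If $j\ge0$ and $k\ge1$, then with $d=n+r-3$,
\[
\Bigg(\frac{\charR_{n,k}^{n-j}}{\binom{d}{k}}\Bigg)^2>
\frac{\charR_{n,k-1}^{n-j}}{\binom{d}{k-1}}\cdot
\frac{\charR_{n,k+1}^{n-j}}{\binom{d}{k+1}}.
\]
\item If $j\ge1$ and $k\ge0$, then
$(\charR_{n,k}^{n-j})^2>\charR_{n,k}^{n-j-1}\,\charR_{n,k}^{n-j+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
As in \cite{CKL3}, we compare leading terms. For $k\ge1$, put
$\rho=\frac{(k+1)^2}{k(k+2)}>1$, so that
$\gamma_k^2/(\gamma_{k-1}\gamma_{k+1})=\frac{k}{k+1}\rho^{k+r-1}$. By
Theorem~\ref{thm:coeff} and Lemma~\ref{l:cycles}, the ratio of the left side to
the right side is asymptotic to a positive multiple of $\rho^n$ in (2), and
tends to $(j+1)/j$ in (3). By Theorem~\ref{thm:value}, the ratio in (1) tends to
\[
\rho^{k+r-1}\prod_{i=1}^{m_0-1}\Big(1+\frac{m_0}{km_0+i}\Big),
\]
which exceeds $1$ unless $(r,k,m_0)=(0,1,1)$.

In this remaining case we must show $\charP_{n,1}(1)^2\ge\charP_{n,2}(1)$,
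where $\charP_{n,k}(1)=\dim H^{2k}(\Mbar_{0,n})^{\symS_n}$. The
$\lfloor n/2\rfloor-1$ orbit sums of boundary divisors are linearly independent
\cite[Theorem~1.3(1)]{KM}, so $\charP_{n,1}(1)\ge(n-3)/2$. An orbit of stable
trees with three vertices is determined by the numbers $a\le b$ of markings at
the two ends, which satisfy $a\ge2$ and $a+b<n$. Hence (A) gives
\[
\charP_{n,2}(1)\le\sum_{2\le a<n/2}(n-2a)
=\Big\lfloor\frac{(n-3)^2}{4}\Big\rfloor\le\charP_{n,1}(1)^2 .\qedhere
\]
\end{proof}

\section{Proofs of asymptotic formulas}\label{s:proofs}

Let $V=H^{2k}(\Mbar_{0,n+r})$. If $k=0$, then $V$ is trivial and both theorems
follow from
\[
\charR_{n,0}(m)=\frac1{n!}\sum_\ell c(n,\ell)m^\ell=\binom{n+m-1}{n}.
\]
So let $k\ge1$, and take $X_0\subset X$ as in \S\ref{s:strata} with $N=n+r$. By
Proposition~\ref{p:strata}, Lemma~\ref{l:compare} applies to $V$.

To count marked trees, we number their vertices. Let $\sL$ be the set of pairs
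$(\Gamma,f)$, where $\Gamma$ is a tree on the vertex set $[k+1]$ and
$f:[n+r]\to[k+1]$ is any map. By Cayley's formula there are $(k+1)^{k-1}$
choices for $\Gamma$. The group $G=\symS_{k+1}$ acts on $\sL$ by renumbering
the vertices. This action commutes with that of $\symS_n$, and $X=\sL/G$.

\subsection{Proof of Theorem~\ref{thm:value}}
Let $Y=(\sL\times\sK)/\symS_n$, so that $(X\times\sK)/\symS_n=Y/G$. An element
of $Y$ is given by a tree $\Gamma$, the positions of the last $r$ markings, and
a $(k+1)\times m_0$ matrix of nonnegative integers with sum $n$. The entry in
row $v$ and column $i$ is the number of markings in $[n]$ that lie at $v$ and
have color $i$. Hence
\[
\frac{|Y|}{|G|}=\gamma_k\binom{n+M-1}{M-1}
=\frac{\gamma_k}{(M-1)!}\,n^{M-1}+O(n^{M-2}).
\]

Let $Y_0\subset Y$ be the subset where the row sums $s_1,\dots,s_{k+1}$ are
distinct and at least $3$. Outside $Y_0$, the matrix satisfies one of the
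finitely many equations $s_u-s_v=0$ with $u\ne v$, or $s_v=e$ with
$e\in\{0,1,2\}$. As $k\ge1$, none of the left sides is proportional to
$\sum_vs_v$. So each equation, together with $\sum_vs_v=n$, determines two of
the $M$ entries from the others. Thus $|Y\setminus Y_0|=O(n^{M-2})$.

The group $G$ acts freely on $Y_0$ because the row sums are distinct, and the
underlying marked trees are heavy because the row sums are at least $3$.
Lemma~\ref{l:compare}(1) now gives
\[
\frac{|Y_0|}{|G|}\le\stan_V(m_0)\le|Y/G|\le\frac{|Y_0|}{|G|}+|Y\setminus Y_0| .
\]
Both ends equal $|Y|/|G|+O(n^{M-2})$. \qed

\subsection{Proof of Theorem~\ref{thm:coeff}}
Let $\sigma\in\symS_n$ have $n-j$ cycles. Call $(\Gamma,f)\in\sL$ \emph{good}
if every vertex carries at least three markings fixed by $\sigma$, and
\emph{bad} otherwise. In a bad pair, some vertex $v$ carries at most two fixed
markings, which can be chosen in $O(n^2)$ ways. Each other fixed marking has
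$k$ possible positions. Each moved marking has $k+1$, and there are at most
$2j$ of them by Lemma~\ref{l:cycles}. So there are $O(n^2k^n)$ bad pairs,
uniformly in $\sigma$. Since good pairs give heavy trees, we also get
$|X\setminus X_0|=O(n^2k^n)$.

The group $G$ acts freely on the good pairs, as their maps $f$ are surjective.
The $G$-orbit of a good pair is fixed by $\sigma$ if and only if
$(\Gamma,f\circ\sigma^{-1})=(\tau\Gamma,\tau\circ f)$ for some $\tau\in G$.
Evaluating at a fixed marking on each vertex shows that such a $\tau$ is the
identity. So the orbit is fixed exactly when $f$ is constant on each of the
$n-j+r$ cycles of $\sigma$ in $[n+r]$. There are $(k+1)^{k-1}(k+1)^{n-j+r}$
pairs in $\sL$ with this property, and all but $O(n^2k^n)$ of them are good.
Dividing by $|G|$ and using Lemma~\ref{l:compare}(2), we obtain
\[
\Tr_V(\sigma)=|X^\sigma|+O(n^2k^n)=\gamma_k(k+1)^{n-j}+O(n^2k^n).
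\]
By \eqref{eq:def}, the theorem follows on summing over the
$c(n,n-j)=O(n^{2j})$ choices of $\sigma$ and dividing by $n!$. \qed

\end{document}
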